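\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=490pt,textheight=703pt]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[4]
\newcommand{\ep}{\varepsilon}
\newcommand{\ub}{\bar{u}}
\newcommand{\Nb}{\bar{N}}
\newcommand{\nb}{\bar{n}}
\newcommand{\Li}{{\rm Li}}

\begin{document}

\begin{center}
{\Large\bf\boldmath The planar heavy-flavor corrections to $F_2(x,Q^2)$ and $g_1(x,Q^2)$ at large $x$:
full mass dependence at three loops and asymptotic terms at four loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive an all-order representation of the gluonic heavy-flavor Wilson coefficients of
$F_2(x,Q^2)$ and $g_1(x,Q^2)$ at leading color and at leading power in $1-x$. It holds for any ratio
of the partonic invariant mass $W$ to the heavy-quark mass $m$. Both Wilson coefficients are given by
one massless hard function, folded with two ordinary massive-quark jet functions. This extends the
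asymptotic three-loop results by the power corrections $(m^2/W^2)^k$ for all $k$. All three-loop
logarithms in $Q^2/m^2$ are given explicitly, and the non-logarithmic term is reduced to published
two-loop functions. In the asymptotic region we obtain an all-order formula for the massive operator
matrix elements $A_{Qg}$ and $\Delta A_{Qg}$ at large $N$, and we calculate their five highest
logarithms at four-loop order.
\end{abstract}

\section{Introduction}
\label{sec:1}

\noindent
Photon--gluon fusion provides the largest heavy-flavor contribution to the structure functions
$F_2(x,Q^2)$ and $g_1(x,Q^2)$. The corresponding Wilson coefficients $H_g^{\rm S}$ and
$\Delta H_g^{\rm S}$ therefore matter in determinations of the gluon densities, of the charm mass and
of $a_s=\alpha_s/(4\pi)$. For $Q^2\gg m^2$ they factorize into massless Wilson coefficients and
massive operator matrix elements (OMEs) \cite{Buza,BBK}. Ablinger et al.\ completed this
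representation at three-loop order and presented the resulting structure functions
\cite{AQg3,Source}. See Ref.~\cite{Survey} for a survey which includes the two-mass terms.

These results are limited in two ways. First, the limit $Q^2/m^2\to\infty$ is taken at a fixed value
of the partonic variable $x$, and it is not uniform. At large $x$ the expansion parameter is
$m^2/W^2$, where
\begin{equation}
W^2=Q^2\,\frac{1-x}{x}.
\end{equation}
In Mellin space the neglected terms grow like $(Nm^2/Q^2)^k$. For $Q^2=10\,m^2$, for example, the
production threshold $W^2=4m^2$ is reached already at $x=5/7$. The full mass dependence is available to
two-loop order \cite{LRSN,HS,KMS}. At three loops one relies on interpolations between the threshold,
high-energy and asymptotic limits \cite{KLMV,BBL}. Second, to our knowledge no part of the constant term
of the four-loop OME $A_{Qg}$ has been published.

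In this paper we go beyond both limitations for $x\to1$ in the planar limit, $N_c\to\infty$ with
$N_ca_s$ and $N_F/N_c$ fixed \cite{planar}. Here $N_F$ is the number of massless flavors. At $n$ loops
we keep all terms $e_Q^2T_FN_c^kN_F^{n-1-k}$. They come from diagrams with a single heavy-quark loop, to
which both photons couple. We use the pole mass, the $\overline{\rm MS}$ scheme with $N_F$ flavors,
$T_F=1/2$, and
\begin{equation}
a=\frac{N_c}{2}a_s,\qquad b=\frac{2\beta_0}{N_c}=\frac{22}{3}-\frac{4N_F}{3N_c},\qquad
\Nb=Ne^{\gamma_E},\qquad \ell=\ln\Nb,\qquad \ub=1-u .
\end{equation}
Our main result is that, to all orders in $a_s$ and up to power corrections in $W/Q$,
\begin{equation}
\label{eq:main}
H_g^{\rm S}=\Delta H_g^{\rm S}=4T_Fa_s\int_0^1\!du\,\frac{u}{\ub}\,h(u,Q^2)
\int\! ds_1ds_2\,J(s_1)J(s_2)\,\theta\Bigl(W^2-\frac{s_1}{u}-\frac{s_2}{\ub}\Bigr).
\end{equation}
The hard function $h=1+O(a)$ is independent of $m$. The function $J(s)=\delta(s-m^2)+O(a)$ is the jet
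function of one massive quark, which is known to two loops \cite{FHMS,HLS}. Thus the $n$-loop Wilson
coefficient requires only $(n-1)$-loop input.

The closest earlier work is the following. Hoang, Pietrulewicz and Samitz treated the region $W\sim m$
in the flavor non-singlet channel, where the photon couples to a light quark \cite{HPS}. The gluon
channel is suppressed by one power of $1-x$. For massless quarks its three highest logarithms were
obtained in Refs.~\cite{SMVV,Vogt,ASV}, and its factorization was studied in Refs.~\cite{Ben1,Ben2,BSS}.
From these papers we take the operator with a collinear quark--antiquark pair, its refactorization at
the endpoint, and the idea of extracting $\overline{\rm MS}$ quantities from a $D$-dimensional
all-order expression. The new step is the reduction of the massive two-particle collinear function
to the product $J(s_1)J(s_2)$.

We derive Eq.~(\ref{eq:main}) in Section~\ref{sec:2} and evaluate it for $F_2(x,Q^2)$ to three loops in
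Section~\ref{sec:3}. Section~\ref{sec:4} deals with the asymptotic region and the four-loop OME, and
Section~\ref{sec:5} with $g_1(x,Q^2)$. We conclude in Section~\ref{sec:6}.

\section{The factorization at large \boldmath $x$}
\label{sec:2}

\noindent
We use the standard tools of perturbative factorization: the power counting of momentum regions, and
the Ward identities which turn longitudinal and soft gluons into Wilson lines \cite{LS,CSS}.

Let $n^2=\nb^2=0$ and $n\cdot\nb=2$. In the Breit frame the gluon momentum $p$ is parallel to $\nb$,
and the final state has
\begin{equation}
\nb\cdot P=Q,\qquad n\cdot P=W^2/Q,\qquad P_\perp=0 .
\end{equation}
We count $\lambda=W/Q\sim m/Q$. Since both photons couple to the heavy-quark loop, every cut passes
through it. A final-state momentum obeys $n\cdot k\le W^2/Q$. For a heavy quark this implies
\begin{equation}
\label{eq:bound}
\nb\cdot k\ \ge\ \frac{m^2}{n\cdot k}\ \ge\ \frac{m^2}{W^2}\,Q .
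\end{equation}
Hence the heavy quark and the heavy antiquark are both $n$-collinear. The emission of a soft antiquark,
which causes the endpoint divergences of the massless case, is kinematically excluded.

The color average joins the two external gluons of the forward amplitude into one line. A diagram is
of leading color only if the resulting graph can be drawn on a disc bounded by the heavy-quark loop.
Consider any momentum region of such a graph. Its two hard subgraphs, its $\nb$-collinear subgraphs and
the joined gluon line contain a path from one photon vertex to the other. This path divides the disc
into two halves, one containing the final quark and the other the final antiquark. No line crosses the
path. The quark and the antiquark therefore belong to two disconnected $n$-collinear subgraphs.

By Eq.~(\ref{eq:bound}) each of these subgraphs receives a momentum of order $Q$ from the hard subgraph.
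Each must be attached to it by at least one quark or transverse gluon, since attachments by
longitudinal gluons alone cancel by the Ward identity. The same holds for the $\nb$-collinear subgraph.
At least three physical collinear lines thus enter the hard subgraph, and the amplitude is of order
$\lambda$ relative to that for $\gamma^*q\to q$. The Born term is of just this order. Further physical
collinear lines, soft quark lines, soft lines entering the hard subgraph, and masses or transverse
momenta inside it cost additional powers of $\lambda$.

Without soft quark lines, both ends of the heavy-quark line have to leave the hard subgraph as
$n$-collinear lines. The third line is then a gluon. Since the massless hard subgraph conserves
chirality, the current is matched onto the operators
\begin{equation}
\label{eq:op}
{\cal A}_\perp^{c}\;\bar\chi_u\,T^c\,(\nb\cdot\gamma)\,P_{L,R}\,\chi_{\ub} .
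\end{equation}
Here ${\cal A}_\perp$ and $\chi$ are the gluon and heavy-quark fields with their collinear Wilson lines,
and $u,\ub$ are the fractions of $\nb\cdot P$. The matching coefficients are the massless helicity
amplitudes for $\gamma^*g\to q\bar q$ at
\begin{equation}
\label{eq:kin}
s_{q\bar q}=0,\qquad s_{qg}=-uQ^2,\qquad s_{\bar qg}=-\ub Q^2 ,
\end{equation}
with their infrared poles minimally subtracted. The limit $s_{q\bar q}\to0$ exists at leading color,
because a region sensitive to this scale would contain a collinear subgraph joining both quarks. The
two quark helicities are related by charge conjugation. Their squared amplitudes are proportional to
$(u/\ub)\,h(u,Q^2)$ and $(\ub/u)\,h(\ub,Q^2)$, which defines $h$.

Soft gluons resolve only the total color of each collinear direction, which is an octet in both
cases. They give the adjoint Wilson-line correlator contained in the gluon density for $x\to1$
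\cite{KM,BNP}. With no second heavy-quark loop available, all soft and $\nb$-collinear integrals are
scaleless and only supply the $\overline{\rm MS}$ mass factorization.

It remains to evaluate the vacuum correlator of the two bilinears in Eq.~(\ref{eq:op}), at the points
$y$ and $0$. We use $T^c_{ij}T^c_{kl}=T_F(\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N_c)$. The first
term gives a product of two gauge-invariant bilocal operators, one for each half of the disc. At
leading color its expectation value factorizes into two copies of
\begin{equation}
\label{eq:J}
\langle0|\chi_i(y)\bar\chi_j(0)|0\rangle=\delta_{ij}\,\frac{n\cdot\gamma}{2}
\int\frac{d^4k}{(2\pi)^3}\,e^{-ik\cdot y}\,\theta(k^0)\;\nb\cdot k\;J(k^2).
\end{equation}
This is the definition of the massive jet function \cite{FHMS,HLS}. Each factor conserves momentum and
chirality separately. Therefore $u$ has the same value in the amplitude and in its conjugate, and the
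two operators (\ref{eq:op}) do not interfere.

The numerator in Eq.~(\ref{eq:J}) does not depend on $k^2$ or $k_\perp$, so the Dirac trace equals that
of the Born term. For jet masses $s_1$ and $s_2$ the two-particle phase space is
\begin{equation}
\frac{1}{8\pi}\int\! du\,dk_\perp^2\;\delta\bigl(u\ub W^2-\ub s_1-us_2-k_\perp^2\bigr)
=\frac{1}{8\pi}\int\! du\;\theta\Bigl(W^2-\frac{s_1}{u}-\frac{s_2}{\ub}\Bigr).
\end{equation}
The two helicities contribute equally after $u\leftrightarrow\ub$. This gives Eq.~(\ref{eq:main}) for
$H_g^{\rm S}$. The normalization is fixed by the Born result for $x\to1$,
\begin{equation}
H_g^{\rm S}=4T_Fa_s\,(\Lambda-\beta)+O(a_s^2),\qquad
\beta=\sqrt{1-\frac{4m^2}{W^2}},\qquad \Lambda=\ln\frac{1+\beta}{1-\beta}.
\end{equation}
For large $N$ one has $x^{N-1}\simeq\exp(-NW^2/Q^2)$, and the Mellin transform becomes
\begin{equation}
\label{eq:mellin}
H_g^{\rm S}(N)=\frac{4T_Fa_s}{N}\int_0^1\!du\,\frac{u}{\ub}\,h(u,Q^2)\,
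j\Bigl(\frac{uQ^2}{\Nb}\Bigr)j\Bigl(\frac{\ub Q^2}{\Nb}\Bigr),\qquad
j(\omega)=\int\! ds\;e^{-s/(\omega e^{\gamma_E})}J(s).
\end{equation}
The mass cuts off both endpoints exponentially. We write $j_0$ for $j$ at $m=0$.

\section{The Structure Function \boldmath $F_2(x,Q^2)$}
\label{sec:3}

\noindent
We first determine the hard function. For $\ub\to0$ it refactorizes \cite{Ben1,Ben2},
\begin{equation}
\label{eq:refac}
h(u,Q^2)\to V(Q^2)\,K(\ub Q^2),
\end{equation}
up to power corrections in $\ub$. Here $V$ is the square of the hard matching coefficient of the quark
form factor \cite{BNP}. The function $K$ is the square of the space-like radiative jet function with an
external gluon, known to two loops \cite{LNSW}. The non-local part of its evolution kernel is absent at
leading color.

In $D=4-2\ep$ dimensions the coupling runs as $da/d\ln\mu^2=-\ep a-\sum_k b_ka^{k+2}$, with $b_0=b$ and
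$b_1=13b-50$. Let $L$ be the logarithm of the respective argument divided by $\mu^2$. Then
\begin{equation}
\label{eq:RG}
\frac{d\ln V}{d\ln\mu^2}=AL+\gamma_V,\qquad
\frac{d\ln K}{d\ln\mu^2}=AL+\gamma_K,\qquad
\frac{d\ln j}{d\ln\mu^2}=-AL+\gamma_j ,
\end{equation}
where the last equation holds for every $m$. The quark cusp anomalous dimension $A$ and the $\gamma$'s
are expanded as $\sum_kA_ka^{k+1}$. In the planar limit the results of Refs.~\cite{MVV,BNP,LNSW} read
\begin{align}
A_0&=4,\qquad A_1=\tfrac{32}{3}-16\zeta_2+\tfrac{20}{3}b,\nonumber\\
A_2&=-\tfrac{4526}{9}-\tfrac{256}{3}\zeta_2-352\zeta_3+352\zeta_4
+b\bigl(\tfrac{1507}{9}-\tfrac{160}{3}\zeta_2+64\zeta_3\bigr)-\tfrac43b^2,\nonumber\\
\gamma_{V,0}&=-6,\qquad
\gamma_{V,1}=-\tfrac{191}{9}+24\zeta_2+56\zeta_3-b\bigl(\tfrac{65}{9}+6\zeta_2\bigr),\nonumber\\
\gamma_{K,0}&=0,\qquad\ \;\,
\gamma_{K,1}=-\tfrac{236}{9}+8\zeta_3-b\bigl(\tfrac{38}{9}-2\zeta_2\bigr),\nonumber\\
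\gamma_{j,0}&=3,\qquad\ \;\,
\gamma_{j,1}=\tfrac{319}{18}-12\zeta_2-56\zeta_3+b\bigl(\tfrac{121}{18}+2\zeta_2\bigr).
\label{eq:anom}
\end{align}
We write $\ln V=\sum_la^lv_l(L)$ and $\ln K=\sum_la^lk_l(L)$. At $\ep=0$ one has
\begin{align}
v_1&=-2L^2+6L-16+2\zeta_2,&
v_2&=\tfrac23bL^3-\bigl(\tfrac12A_1+3b\bigr)L^2-\bigl(\gamma_{V,1}-16b+2b\zeta_2\bigr)L+\phi_V,
\nonumber\\
k_1&=-2L^2+\kappa_0,&
k_2&=\tfrac23bL^3-\tfrac12A_1L^2-GL+\phi_K,
\label{eq:vk}
\end{align}
with $\kappa_0=2+2\zeta_2$ and $G=\gamma_{K,1}+b\kappa_0$. The two-loop constants, together with the
corresponding constant $\phi_j$ of $\ln j_0$ \cite{BN,BNP}, are
\begin{align}
\phi_V&=-\tfrac{4175}{108}+\tfrac{118}{3}\zeta_2+84\zeta_3+44\zeta_4
-b\bigl(\tfrac{4085}{108}+\tfrac{23}{3}\zeta_2+\tfrac23\zeta_3\bigr),\nonumber\\
\phi_K&=-\tfrac{1712}{27}+4\zeta_2-36\zeta_3-38\zeta_4
+b\bigl(\tfrac{268}{27}+5\zeta_2+\tfrac{46}{3}\zeta_3\bigr),\nonumber\\
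\phi_j&=\tfrac{5911}{216}-\tfrac{49}{2}\zeta_2-42\zeta_3+4\zeta_4
+b\bigl(\tfrac{4057}{216}-\tfrac{13}{2}\zeta_2\bigr).
\label{eq:phi}
\end{align}

For general $u$ we take the one-loop leading-color helicity amplitude from Refs.~\cite{GG,BDK}. Its
terms containing the spinor product of quark and antiquark vanish in the kinematics (\ref{eq:kin}). So
does its box function, which becomes $\Li_2(u)+\Li_2(\ub)+\ln u\ln\ub-\zeta_2=0$. In the
't~Hooft--Veltman scheme the unrenormalized ratio to the tree amplitude is then
\begin{equation}
2a\,c_\Gamma\Bigl[-\frac{e^{-\ep L_1}+e^{-\ep L_2}}{\ep^2}-\frac{3}{2\ep}e^{-\ep L_1}-\frac72\Bigr]
+O(\ep),\qquad
c_\Gamma=e^{\ep\gamma_E}\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)},
\end{equation}
with $L_1=\ln(uQ^2/\mu^2)$ and $L_2=\ln(\ub Q^2/\mu^2)$. Twice its finite part equals
$a[v_1(L_1)+k_1(L_2)]$. At this order the product form therefore holds for all $u$, and
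\begin{equation}
\label{eq:h}
h(u,Q^2)=V(uQ^2)\,K(\ub Q^2)\,\bigl[1+a^2\rho(u)+O(a^3)\bigr],\qquad \rho(1)=0 .
\end{equation}
The $\mu$ dependence of $h$ has to compensate that of the two jet functions and of the gluon density.
Hence $d\ln h/d\ln\mu^2-A(L_1+L_2)$ is independent of $u$, and by Eq.~(\ref{eq:refac}) it equals
$\gamma_V+\gamma_K$. The bracket in Eq.~(\ref{eq:h}) is thus independent of $\mu$, and $\rho$ contains
no logarithm of $Q^2$. The function $\rho$ is fixed by evaluating the leading-color two-loop helicity
amplitude of Ref.~\cite{GGGKR} at the point (\ref{eq:kin}). We do not write it out.

We now set $\mu=m$ and $y=s/m^2-1$, and expand $m^2J=\delta(y)+\sum_la^lJ_l(y)$. The one-loop term is
\cite{FHMS}
\begin{equation}
\label{eq:J1}
J_1(y)=(8-2\zeta_2)\,\delta(y)+\Bigl[\frac{8\ln y-4}{y}\Bigr]_++\frac{y}{(1+y)^2}-\frac{4\ln(1+y)}{y},
\end{equation}
where the $+$-distribution integrates to zero on $[0,1]$. The two-loop term $J_2$ is the planar limit of
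the function $J_Q^{(2)}$ in Eq.~(3.6) of Ref.~\cite{HLS}, multiplied by $4m^2/N_c^2$. Let
$\Sigma_l(y)=\int_0^ydy'J_l(y')$, so that
\begin{equation}
\Sigma_1(y)=4\ln^2y-4\ln y+\ln(1+y)-\frac{y}{1+y}+4\Li_2(-y)+8-2\zeta_2 .
\end{equation}
With $w=W^2/m^2-1/(u\ub)$, the integral over $s_1$ and $s_2$ in Eq.~(\ref{eq:main}) equals
$\theta(w)[1+a\sigma_1+a^2\sigma_2+\ldots]$, where
\begin{equation}
\sigma_1=\Sigma_1(uw)+\Sigma_1(\ub w),\qquad
\sigma_2=\Sigma_2(uw)+\Sigma_2(\ub w)+\int_0^{uw}\!dy\,J_1(y)\,\Sigma_1\Bigl(\ub w-\frac{\ub}{u}y\Bigr).
\end{equation}
Let $L_Q=\ln(Q^2/m^2)$. The one-loop hard term is $v_1(L_1)+k_1(L_2)=-4L_Q^2+e_1L_Q+e_0$, with
\begin{equation}
e_1=6-4\ln(u\ub),\qquad e_0=-2\ln^2u-2\ln^2\ub+6\ln u-14+4\zeta_2 .
\end{equation}
Multiplying the series we obtain the Wilson coefficient to three-loop order,
\begin{equation}
\label{eq:H3}
H_g^{\rm S}=4T_Fa_s\int_{u_-}^{u_+}\!du\,\frac{u}{\ub}\,
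\Bigl\{1+a\bigl[-4L_Q^2+e_1L_Q+e_0+\sigma_1\bigr]+a^2\sum_{k=0}^4t_kL_Q^k\Bigr\},\qquad
u_\pm=\frac{1\pm\beta}{2},
\end{equation}
with
\begin{align}
t_4&=8,\qquad t_3=\tfrac43b-4e_1,\qquad t_2=\tfrac12e_1(e_1-b)-A_1-4(e_0+\sigma_1),\nonumber\\
t_1&=(e_1-b)\,e_0+e_1\sigma_1-A_1\ln(u\ub)-\gamma_{V,1}-\gamma_{K,1},\nonumber\\
t_0&=\tfrac12e_0^2+e_0\sigma_1+v_2(\ln u)+k_2(\ln\ub)+\sigma_2+\rho(u).
\label{eq:t}
\end{align}
No expansion in $m^2/W^2$ has been made. The functions $J_2$ and $\rho$ enter only $t_0$. As an example,
the two highest three-loop logarithms integrate to
\begin{align}
4T_Fa_sa^2\Bigl\{&\Bigl[8L_Q^4+\bigl(\tfrac43b-24\bigr)L_Q^3\Bigr](\Lambda-\beta)\nonumber\\
&+16L_Q^3\Bigl[\bigl(\tfrac12\Lambda-\beta\bigr)\ln\frac{m^2}{W^2}
-\Li_2(u_+)+\Li_2(u_-)-\Lambda+2\beta\Bigr]\Bigr\}.
\end{align}

The logarithms $L_Q$ are resummed by
\begin{equation}
h\big|_{\mu=m}=h\big|_{\mu=Q}\,\exp\Bigl\{-\int_{m^2}^{Q^2}\frac{d\mu^2}{\mu^2}
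\Bigl[A\ln\frac{u\ub Q^4}{\mu^4}+\gamma_V+\gamma_K\Bigr]\Bigr\}.
\end{equation}
Together with the three-loop anomalous dimensions, the same two-loop functions therefore also
determine all four-loop terms $L_Q^6,\ldots,L_Q$ with their full dependence on $W^2/m^2$.

The threshold provides a check far from the asymptotic region. For $\beta\to0$ we put
$u=(1+\beta z)/2$, so that $uw\simeq\ub w\simeq2\beta^2(1-z^2)$. The mean of $\ln(1-z^2)$ on $[-1,1]$
is $2\ln2-2$. The term $a\sigma_1$ then yields the relative correction
$a_sN_c[4\ln^2(8\beta^2)-20\ln(8\beta^2)]$ up to a constant. These are the known two-loop threshold
logarithms \cite{LRSN,KLMV}.

\section{The four-loop corrections in the asymptotic region}
\label{sec:4}

\noindent
At leading color the asymptotic factorization \cite{Buza,BBK} reduces to
\begin{equation}
\label{eq:asy}
H_g^{\rm S}=\tilde C_{2,g}+C_{2,q}^{\rm NS}A_{Qg},
\end{equation}
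where $\tilde C_{2,g}$ is the massless gluonic Wilson coefficient per flavor. For large $N$ one has
$C_{2,q}^{\rm NS}=V(Q^2)j_0(\omega_Q)$, with $\omega_Q=Q^2/\Nb$ \cite{BNP}.

To take the limit $m^2\ll\omega_Q$ in Eq.~(\ref{eq:mellin}), we subtract and add the endpoint form
(\ref{eq:refac}). The subtracted integral converges for $m=0$. In the added term we substitute
$\omega=\ub\,\omega_Q$. The result is
\begin{align}
\frac{NH_g^{\rm S}}{4T_Fa_s}={}&C_{2,q}^{\rm NS}\Bigl[M+\int_{m^2}^{\omega_Q}\frac{d\omega}{\omega}
K(\Nb\omega)j_0(\omega)\Bigr]\nonumber\\
&+\int_0^1\frac{du}{\ub}\Bigl[u\,h(u,Q^2)j_0(u\omega_Q)-C_{2,q}^{\rm NS}K(\ub Q^2)\Bigr]
j_0(\ub\omega_Q),
\label{eq:Hasy}\\
M={}&\int_0^\infty\frac{d\omega}{\omega}\,K(\Nb\omega)\,\bigl[j(\omega)-\theta(\omega-m^2)j_0(\omega)\bigr].
\label{eq:M}
\end{align}
The integral $M$ converges, since $j-j_0$ falls like a power at large $\omega$.

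We next derive the OME directly, so that no interchange of limits is needed. The OME is the density of
the heavy quark in an on-shell gluon. For $x\to1$ the final antiquark has $n\cdot k\le(1-x)\,n\cdot p$,
and therefore $2p\cdot k\ge m^2/(1-x)$. The analysis of Section~\ref{sec:2} applies with the hard scale
$m^2/(1-x)$, and the Wilson line of the operator takes the place of the outgoing quark. The half of the
disc bounded by this Wilson line is scaleless. The other half gives $J(k^2)$. The hard amplitude is the
one which defines the radiative jet function, and its square is $K(2p\cdot k)$.

With $2p\cdot k=\Nb\omega$ the Mellin weight is $\exp[-(k^2+k_\perp^2)/(\omega e^{\gamma_E})]$. The
integral over $k^2$ gives $j(\omega)$, and the Gaussian integral over $k_\perp$ is proportional to
$\omega^{1-\ep}$. For the bare quantities, marked by a hat, we find
\begin{equation}
\label{eq:bare}
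\hat A_{Qg}(N)=\frac{4T_F\hat a_s}{N}\int_0^\infty\frac{d\omega}{\omega}
\Bigl(\frac{\mu^2}{\omega}\Bigr)^{\ep}\hat K(\Nb\omega)\,\hat\jmath(\omega).
\end{equation}
The normalization is that of the one-loop OME,
$4T_F\hat a_s\Gamma(\ep)(\mu^2e^{\gamma_E}/m^2)^\ep/N$.

At this accuracy the renormalized OME is $A_{Qg}=(Z_{qq}\hat A_{Qg}+Z_{Qg})/Z_{gg}$, where the $Z_{ij}$
renormalize the parton densities. The scale dependence of $Vj_0$ compensates the splitting function
$P_{qq}$. By Eqs.~(\ref{eq:mellin}) and (\ref{eq:h}), that of $a_sVKjj$ compensates $P_{gg}$. Hence
$a_sK(\Nb\omega)j(\omega)$ evolves with $P_{qq}-P_{gg}$, and the factor $Z_{qq}/Z_{gg}$ renormalizes
the integrand of Eq.~(\ref{eq:bare}). The remaining term $Z_{Qg}/Z_{gg}$ consists of poles only. It
removes the divergence at $\omega\to\infty$, and its simple pole determines $P_{qg}$.

We split the integral at $\omega=m^2$ and set $\mu=m$. This gives the all-order relations
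\begin{equation}
\label{eq:A}
A_{Qg}=\frac{4T_Fa_s}{N}\Bigl[M+\sum_{n\ge0}a^nf_n\Bigr],\qquad
P_{qg}=\frac{4T_FN_Fa_s}{N}\sum_{n\ge0}a^np_n .
\end{equation}
Here $f_n$ is the coefficient of $\ep^0$, and $p_n/(n+1)$ that of $1/\ep$, in the function $I_n$ defined by
\begin{equation}
I=\sum_{n\ge0}a^nI_n=\int_{\mu^2}^\infty\frac{d\omega}{\omega}\Bigl(\frac{\mu^2}{\omega}\Bigr)^\ep
K(\Nb\omega)\,j_0(\omega).
\end{equation}
In $I$ the renormalized functions have to be kept at $\ep\ne0$. The logarithms of $m^2/\mu^2$ follow from
$dA_{Qg}/d\ln\mu^2=P_{qg}/N_F+(P_{qq}-P_{gg})A_{Qg}$.

By Eq.~(\ref{eq:RG}) the product $Kj_0$ has the anomalous dimension $\Delta=A\ell+\gamma_K+\gamma_j$,
which does not depend on $\omega$. Differentiating with respect to $\mu$ we obtain
\begin{equation}
\Bigl[\ep+\Delta-\frac{da}{d\ln\mu^2}\frac{\partial}{\partial a}\Bigr]I=g,\qquad
g=\sum_na^ng_n=K(\Nb\mu^2)j_0(\mu^2).
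\end{equation}
Order by order this reads
\begin{equation}
\label{eq:rec}
(n+1)\,\ep\,I_n=g_n-\sum_{k=0}^{n-1}\bigl[\Delta_k+(n-1-k)b_k\bigr]I_{n-1-k},\qquad \Delta_0=4\ell+3 .
\end{equation}
Write $\ln g=aX+a^2Y+a^3Z+\ldots$ and $X=\sum_i\ep^iX_i$, and likewise for $Y$ and $Z$. The recursion
gives $f_0=0$ and
\begin{align}
f_1&=\tfrac12X_1,\qquad f_2=\tfrac13(Y_1+X_0X_1)-\tfrac16(\Delta_0+b)X_2,\nonumber\\
4f_3&=Z_1+X_0Y_1+X_1Y_0+\tfrac12X_0^2X_1-\tfrac13(\Delta_0+2b)\bigl(Y_2+X_0X_2+\tfrac12X_1^2\bigr)
\nonumber\\
&\quad+\tfrac16(\Delta_0+2b)(\Delta_0+b)X_3-\tfrac12(\Delta_1+b_1)X_2 .
\label{eq:f}
\end{align}

The bare one-loop coefficients of $K$ \cite{LNSW} and $j_0$ at $L=0$ are
\begin{align}
-2c_\Gamma\,\frac{2-4\ep-\ep^2}{\ep^2(1-2\ep)}&=-\frac{4}{\ep^2}+\sum_{i\ge0}\kappa_i\ep^i,\nonumber\\
\frac{(4-\ep)(1-\ep)}{\ep^2}\,\frac{\Gamma^2(1-\ep)}{\Gamma(2-2\ep)}&=\frac4{\ep^2}+\frac3\ep
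+\sum_{i\ge0}(c_i-\kappa_i)\ep^i ,
\end{align}
so that
\begin{align}
\kappa_0&=2+2\zeta_2,&\kappa_1&=4+\tfrac{28}{3}\zeta_3,&\kappa_2&=8-\zeta_2+\tfrac{47}{4}\zeta_4,\nonumber\\
c_0&=9-2\zeta_2,&c_1&=18-3\zeta_2+\tfrac43\zeta_3,&c_2&=36-8\zeta_2-6\zeta_3+\tfrac{11}{4}\zeta_4 .
\end{align}
The $\ell$ dependence of $\ln g$ is that of $\ln K$. It follows from Eq.~(\ref{eq:RG}) in $D$ dimensions,
\begin{equation}
k_l'(L)+l\ep\,k_l(L)=-A_{l-1}L-\gamma_{K,l-1}-\sum_{i=0}^{l-2}(l-1-i)\,b_i\,k_{l-1-i}(L).
\end{equation}
Integrating term by term in $\ep$ we find
\begin{align}
X_0&=-2\ell^2+c_0,\qquad X_1=\tfrac23\ell^3-\kappa_0\ell+c_1,\qquad
X_2=-\tfrac16\ell^4+\tfrac12\kappa_0\ell^2-\kappa_1\ell+c_2,\nonumber\\
X_3&=\tfrac1{30}\ell^5-\tfrac16\kappa_0\ell^3+\tfrac12\kappa_1\ell^2-\kappa_2\ell+O(1),\nonumber\\
Y_0&=\tfrac23b\ell^3-\tfrac12A_1\ell^2-G\ell+\phi_K+\phi_j,\nonumber\\
Y_1&=-\tfrac12b\ell^4+\tfrac13A_1\ell^3+\bigl(G+\tfrac12b\kappa_0\bigr)\ell^2-(2\phi_K+b\kappa_1)\ell+O(1),
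\nonumber\\
Y_2&=\tfrac7{30}b\ell^5-\tfrac16A_1\ell^4-\bigl(\tfrac23G+\tfrac12b\kappa_0\bigr)\ell^3
+\bigl(2\phi_K+\tfrac32b\kappa_1\bigr)\ell^2+O(\ell),\nonumber\\
Z_0&=-\tfrac13b^2\ell^4+O(\ell^3),\nonumber\\
Z_1&=\tfrac25b^2\ell^5-\bigl(\tfrac5{12}bA_1+\tfrac23b_1\bigr)\ell^4
+\bigl(\tfrac12A_2-\tfrac53bG-\tfrac13b^2\kappa_0\bigr)\ell^3+O(\ell^2).
\end{align}
Inserting these into Eq.~(\ref{eq:f}) gives
\begin{align}
4f_3={}&\tfrac{92}{135}\ell^7+\tfrac{112b-57}{135}\ell^6
+\Bigl[\tfrac1{20}-\tfrac{11}{60}b+\tfrac{23}{90}b^2-\tfrac29\kappa_0-\tfrac{10}9c_0
-\tfrac{25}{36}A_1\Bigr]\ell^5\nonumber\\
&+\Bigl[\bigl(1-\tfrac29b\bigr)\kappa_0+\bigl(\tfrac16-\tfrac7{18}b\bigr)c_0-\tfrac43\kappa_1
+\tfrac{10}9c_1+\bigl(\tfrac16-\tfrac{11}{36}b\bigr)A_1-\tfrac{16}9G\nonumber\\
&\qquad+\tfrac1{12}\bigl(\gamma_{K,1}+\gamma_{j,1}-7b_1\bigr)\Bigr]\ell^4\nonumber\\
&+\Bigl[2\phi_K+\tfrac23\phi_j+\tfrac13\bigl(c_0^2+4c_0\kappa_0-2\kappa_0^2\bigr)+\tfrac83(c_2-\kappa_2)
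+\bigl(\tfrac14\kappa_0+\tfrac13c_0\bigr)A_1+\tfrac12A_2\nonumber\\
&\qquad-\bigl(\tfrac23-\tfrac29b\bigr)c_1-\tfrac13b\kappa_1+\bigl(\tfrac23-\tfrac{11}9b\bigr)G
-\bigl(\tfrac14-\tfrac14b+\tfrac1{18}b^2\bigr)\kappa_0\Bigr]\ell^3+O(\ell^2).
\label{eq:f3}
\end{align}

We turn to the massive part $M$. At each order $K$ is a polynomial in $\ell+\tau$, with
$\tau=\ln(\omega/m^2)$. Therefore
\begin{equation}
M=\sum_{l,k}a^l\,\frac{M_{l,k}}{k!}\,\frac{\partial^k}{\partial\ell^k}K(\Nb m^2),
\end{equation}
where $M_{l,k}$ is the $k$th moment in $\tau$ of the $l$-loop term of the bracket in Eq.~(\ref{eq:M}).
Under the weight $e^{-\eta\tau}$ the $\theta$-term integrates to pure poles in $\eta$. Hence
$\sum_kM_{l,k}(-\eta)^k/k!$ is the part of
\begin{equation}
e^{\eta\gamma_E}\,\Gamma(\eta)\int_0^\infty dy\,(1+y)^{-\eta}J_l(y)
\end{equation}
which is regular at $\eta=0$. For $l=0$ the integral equals 1.

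For $l=1$ let $S=\psi(\eta)+\gamma_E$. Expanding the Euler beta function, the terms $[1/y]_+$,
$[\ln y/y]_+$ and $\ln(1+y)/y$ of Eq.~(\ref{eq:J1}) give $-S$, $\tfrac12[S^2+\zeta_2+\psi'(\eta)]$ and
$\psi'(\eta)$. The integral is thus
\begin{equation}
4S^2+4S+\frac{1}{\eta(1+\eta)}+8+2\zeta_2 ,
\end{equation}
and we obtain
\begin{gather}
M_{0,0}=0,\qquad M_{0,1}=-\tfrac12\zeta_2,\qquad M_{0,2}=-\tfrac23\zeta_3,\qquad
M_{0,3}=-\tfrac{27}8\zeta_4,\nonumber\\
M_{1,0}=1+\tfrac52\zeta_2+\tfrac{20}3\zeta_3,\qquad
M_{1,1}=1-\tfrac72\zeta_2+3\zeta_3+\tfrac{13}4\zeta_4 .
\end{gather}
The $a^2$ term of $K$ begins with $2\ell^4+\tfrac23b\ell^3$, and its $a^3$ term with
$-\tfrac43\ell^6-\tfrac43b\ell^5+(2\kappa_0+A_1-\tfrac13b^2)\ell^4$. The $a^3$ term of $M$ is then
\begin{align}
&4\zeta_2\ell^5+\bigl(2+5\zeta_2+\tfrac{80}3\zeta_3+\tfrac{10}3b\zeta_2\bigr)\ell^4\nonumber\\
&+\Bigl[8-\tfrac{172}3\zeta_2+24\zeta_3+176\zeta_4
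+b\bigl(\tfrac23-\tfrac{35}3\zeta_2+\tfrac{40}3\zeta_3\bigr)+\tfrac23b^2\zeta_2\Bigr]\ell^3+O(\ell^2).
\label{eq:M3}
\end{align}

We write the OME at $\mu=m$ as
\begin{equation}
A_{Qg}(N)=\frac{4T_F}{N}\sum_{n\ge1}a_s^n\Bigl(\frac{N_c}{2}\Bigr)^{n-1}\alpha_n(\ell).
\end{equation}
The lower orders are $\alpha_1=0$ and
\begin{align}
\alpha_2={}&\tfrac13\ell^3-(1-\zeta_2)\ell+10+\zeta_2+\tfrac{26}3\zeta_3,
\label{eq:al2}\\
\alpha_3={}&-\tfrac13\ell^5+\bigl(\tfrac1{12}-\tfrac5{36}b\bigr)\ell^4
+\bigl(\tfrac{104}{27}-\tfrac{50}9\zeta_2+\tfrac{20}{27}b\bigr)\ell^3
-\Bigl[\tfrac{1111}{54}+\tfrac72\zeta_2+\tfrac{40}3\zeta_3+b\bigl(\tfrac{31}{54}-\tfrac12\zeta_2\bigr)\Bigr]\ell^2
\nonumber\\
&+\Bigl[\tfrac{832}{81}+\tfrac{64}3\zeta_2+\tfrac{62}3\zeta_3-\tfrac{139}6\zeta_4
-b\bigl(\tfrac{590}{81}+\tfrac{118}9\zeta_3\bigr)\Bigr]\ell+O(1).
\end{align}
Adding $f_3$ from Eq.~(\ref{eq:f3}) to Eq.~(\ref{eq:M3}) gives the four-loop result
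\begin{align}
\alpha_4={}&\frac{23}{135}\,\ell^7+\Bigl[-\frac{19}{180}+\frac{28}{135}b\Bigr]\ell^6
+\Bigl[-\frac{9613}{2160}+\frac{65}{9}\zeta_2-\frac{2599}{2160}b+\frac{23}{360}b^2\Bigr]\ell^5\nonumber\\
&+\Bigl[\frac{66757}{2592}+\frac{11}{3}\zeta_2+\frac{523}{27}\zeta_3
-b\Bigl(\frac{6167}{2592}-\frac{53}{18}\zeta_2\Bigr)-\frac{55}{108}b^2\Bigr]\ell^4\nonumber\\
&+\Bigl[-\frac{64043}{1296}-\frac{6371}{72}\zeta_2-\frac{431}{9}\zeta_3+\frac{1159}{6}\zeta_4
+b\Bigl(\frac{56969}{1296}-\frac{1193}{72}\zeta_2+\frac{698}{27}\zeta_3\Bigr)\nonumber\\
&\qquad+b^2\Bigl(\frac{157}{324}-\frac{7}{12}\zeta_2\Bigr)\Bigr]\ell^3+O(\ell^2).
\label{eq:al4}
\end{align}

The same input fixes the five highest logarithms at every order. To see this, count $1/\ep$ like
$\ell$ and compare each term with the leading behavior $a^n\ell^{2n+1}$. A factor $A_k$ loses $2k$
powers, and a factor $\gamma_k$ or $b_k$ loses $2k+1$. The $\ep^i$ part of an $l$-loop constant loses
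$2l+i$ powers, and $M_{l,k}$ loses $2l+k+1$. These losses add, and every quantity with a loss of at most
four has been listed above. In Eq.~(\ref{eq:Hasy}), with $L_Q$ counted like $\ell$, the function $\rho$
loses five powers because $\rho(1)=0$. The five highest logarithms of the asymptotic Wilson coefficient
itself therefore follow from Eq.~(\ref{eq:Hasy}) by elementary integrations, at four loops and beyond.

We have compared the formulae with the following published results, none of which entered the
derivation.
\begin{enumerate}
\item Eq.~(\ref{eq:al2}), including its constant, is the planar large-$N$ limit of the two-loop OME
\cite{Buza,BMSN}. The constant tests the massive jet function through $M_{1,0}$.
\item The $\ell$-dependent $N_F$ terms of the bare three-loop OME follow from Eq.~(\ref{eq:bare}) on
multiplying the $N_F$ part of the bare two-loop $\hat K$ \cite{LNSW} by
$4T_Fe^{-2\ep\ell+3\ep\gamma_E}\Gamma(3\ep)/N$. Their $\ep^0$ coefficient is
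\begin{equation}
\frac{N_cT_F^2N_F}{2N}\Bigl[\tfrac{32}{27}\ell^4-\tfrac{320}{81}\ell^3
+\bigl(\tfrac{32}{81}+\tfrac{16}3\zeta_2\bigr)\ell^2
+\bigl(\tfrac{12032}{243}-\tfrac{80}9\zeta_2+\tfrac{3232}{27}\zeta_3\bigr)\ell\Bigr].
\end{equation}
This agrees with the planar large-$N$ limit of $\hat a_{Qg}^{(3),0}$ in Ref.~\cite{NF}. We have not
compared the $N_F$-independent three-loop terms with Ref.~\cite{AQg3}.
\item The simple poles in Eq.~(\ref{eq:rec}) give
\begin{align}
p_1&=-2\ell^2+9-2\zeta_2,\nonumber\\
p_3&=\bigl(\tfrac23-\tfrac19b\bigr)\ell^5
+\bigl(\tfrac{1021}{108}-\tfrac{76}9\zeta_2+\tfrac{187}{108}b-\tfrac1{18}b^2\bigr)\ell^4+O(\ell^3).
\end{align}
They agree with the two-loop splitting function, cf.\ Ref.~\cite{MVV}, and with the three highest
four-loop logarithms of Refs.~\cite{SMVV,ASV}, including the absence of $\ell^6$.\footnote{The
four-loop singlet splitting functions are now known completely \cite{P4}. We use $P_{qg}$ only as a check.}
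\end{enumerate}

\section{The Structure Function \boldmath $g_1(x,Q^2)$}
\label{sec:5}

\noindent
The derivation in Section~\ref{sec:2} holds for each gluon helicity separately. The quark bilinear in
Eq.~(\ref{eq:op}) carries no angular momentum along the collision axis. The spin projections of the
photon and the gluon must therefore add up to $J_z=0$. The cross sections for $|J_z|=2$ and for
longitudinal photons vanish at leading power.

The partonic structure functions $F_1$ and $g_1$ are proportional to the sum and the difference of the
cross sections for $J_z=0$ and $|J_z|=2$. It follows that $g_1=F_1=F_2/(2x)$. The soft factor, and hence
the mass factorization, does not depend on the spin. This proves $\Delta H_g^{\rm S}=H_g^{\rm S}$ in
Eq.~(\ref{eq:main}). Helicity flips due to the mass are included to all orders, since they take place
inside the jet functions.

In Eq.~(\ref{eq:bare}) the hard amplitude has a single Dirac structure \cite{LNSW}, as does the jet
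function (\ref{eq:J}). The bare polarized and unpolarized OMEs can thus differ only by the ratio of their
one-loop terms. In the Larin scheme \cite{Larin} these terms coincide for $x\to1$ to all orders in $\ep$
\cite{pol2}. Therefore $\Delta A_{Qg}=A_{Qg}$ at order $1/N$, and Eq.~(\ref{eq:al4}) also gives the
four-loop polarized OME.

\section{Conclusions}
\label{sec:6}

\noindent
At leading color and large $x$, the gluonic heavy-flavor Wilson coefficients of $F_2(x,Q^2)$ and
$g_1(x,Q^2)$ coincide and factorize to all orders into a hard function and two massive-quark jet
functions. Eqs.~(\ref{eq:H3}) and (\ref{eq:t}) give them at three-loop order for all $W^2\ge4m^2$ with
$W^2\ll Q^2$. They connect the production threshold with the region in which the asymptotic Wilson
coefficients of Ref.~\cite{Source} apply. All logarithms of $Q^2/m^2$ are explicit. The non-logarithmic
term contains the two-loop functions of Refs.~\cite{HLS,GGGKR}, which we have not written out.

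In the asymptotic region, Eqs.~(\ref{eq:Hasy}), (\ref{eq:A}) and (\ref{eq:rec}) determine the five
highest logarithms of the Wilson coefficients and of the OMEs $(\Delta)A_{Qg}$ at every order.
Eq.~(\ref{eq:al4}) gives them for the four-loop OMEs.

We have not calculated terms suppressed by $1-x$, terms with further heavy-quark loops, which are of
relative order $1/N_c$, or non-planar terms, which are of relative order $1/N_c^2$. The last class
contains the Coulomb singularities, which become important for $\beta\to0$. The results supply analytic
constraints for approximations of the three-loop Wilson coefficients at general $Q^2/m^2$ and for
future exact calculations.

\end{document}
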